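\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\DG}{\mathcal{D}'_\Gamma}
\newcommand{\EL}{\mathcal{E}'_\Lambda}
\newcommand{\TO}{\dot T^*\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the functional properties of\\
H\"ormander's space $\DG$ and of its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dabrowski and Brouder proved that the space $\DG$ of distributions with
wavefront set in a closed cone is a complete, nuclear, semi-Montel normal
space of distributions. They showed that its strong dual $\EL$ is nuclear and
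ultrabornological but in general not sequentially complete, and they obtained
tests for boundedness and convergence. We derive all of this from one Fourier
estimate and one partition of unity. These exhibit $\DG$ as a closed subspace
of a product of classical spaces and $\EL$ as a quotient of the dual direct
sum. A lacunary series gives the failure of completeness.
\end{abstract}

\section{Introduction}

Since the work of Radzikowski~\cite{Rad} and of Brunetti and
Fredenhagen~\cite{BF}, quantum fields on a curved spacetime have been described
by distributions whose wavefront set lies in a given closed cone $\Gamma$.
Renormalization takes limits and uniform bounds in the space $\DG$ of these
distributions, which goes back to H\"ormander~\cite{H71}. One therefore needs
to know its locally convex structure.

This structure was determined by Dabrowski and Brouder~\cite{DB}. Let
$\Omega\subset\R^n$ be open and let $\Gamma$ be a closed cone in
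$\TO=\Omega\times(\R^n\setminus0)$. Write $\Xi'=\{(x;-k):(x;k)\in\Xi\}$ for the
reflection of a cone $\Xi$, and put
\[
\Lambda=\TO\setminus\Gamma',\qquad
\EL=\{v\in\mathcal E'(\Omega):\WF(v)\subset\Lambda\}.
\]
We collect their main results in one statement. The topologies are defined in
sections~\ref{known} and~\ref{topol}.

\begin{thm}[Dabrowski--Brouder]\label{main}\leavevmode
\begin{itemize}
\item[(a)] With the normal topology, $\DG$ is a complete, nuclear, semi-Montel
and semi-reflexive normal space of distributions. With the H\"ormander
topology it is nuclear and quasi-complete.
\item[(b)] For both topologies the dual of $\DG$ is $\EL$. The strong, Mackey,
Arens and inductive topologies of $\EL$ coincide. They make it a nuclear,
barrelled and ultrabornological normal space of distributions with dual $\DG$.
Thus a distribution lies in $\DG$ exactly when it extends continuously to $\EL$.
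\item[(c)] A set $B\subset\DG$ is bounded exactly when
$\sup_{u\in B}|\langle u,v\rangle|<\infty$ for each $v\in\EL$. It is then
equicontinuous and strongly bounded. The weak, H\"ormander and normal
topologies have the same closed bounded sets and agree on them. These sets are
compact, complete and metrizable.
\item[(d)] Let $u_j\in\DG$ be a sequence such that
$\lambda_v=\lim_j\langle u_j,v\rangle$ exists for each $v\in\EL$. Then $u_j$
has a limit $u$ in the normal topology of $\DG$, and
$\langle u,v\rangle=\lambda_v$. The same holds for families $u_\epsilon$ as
$\epsilon\to0^+$.
\item[(e)] If $\Lambda$ is not closed in $\TO$, then $\EL$ is neither strongly
nor weakly sequentially complete, and $\DG$ is neither barrelled nor
bornological. This covers every $\Gamma\ne\emptyset,\TO$ when $\Omega$ is
connected and $n>1$.
\end{itemize}
\end{thm}

The proof in~\cite{DB} estimates the pairing four times, each time with a
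different uniformity, and computes the wavefront set of a linear form three
times. It reaches completeness through bornological duality, and obtains~(e)
from a counterexample in seven steps. Dabrowski~\cite{Dab} built on that work
to treat more general cones and supports, and Brouder, Dang and
H\'elein~\cite{BDH} studied operations in the normal topology. Pilipovi\'c and
Prangoski~\cite{PP} studied the analogue of $\DG$ for Sobolev wavefront sets
and identified its strong dual. They prove completeness by a closed embedding
into a product \cite[Prop.~3.7]{PP}, a method extended with Tuti\'c to other
Banach spaces~\cite[\S3]{PPT}.

Our purpose is to show that such an embedding gives the duality theory as well.
We embed $\DG$ in $\D'(\Omega)\times\Sw^I$ and transpose. The Hahn--Banach
theorem presents the dual as a quotient of
$\D(\Omega)\oplus\bigoplus_I\Sw'$. This quotient is barrelled, so it carries
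the strong topology, and no uniform estimate of the pairing is needed. A single
splitting formula then proves that test functions are dense, identifies the
quotient with $\EL$, and identifies its topology with the inductive one. We
take for $I$ the set of \emph{all} cutoffs avoiding $\Gamma$, which makes the
embedding immediate.

Several ingredients are borrowed. The maps into $\Sw$ are essentially those
used for nuclearity in~\cite[\S4]{DB}, where it is remarked that closedness of
the image could be checked directly. The estimate on separated cones is
classical \cite[\S8.1]{H}, and versions of it occur in~\cite{DB,PPT}. The
partition of unity is the one used in~\cite{DB}, after Eskin~\cite{Esk}, to
define the pairing of Grigis and Sj\"ostrand~\cite[p.~80]{GS}. For~(e) we keep
the idea of~\cite{DB} of adding ever more regular distributions whose
singularities approach $\partial\Lambda$. We build them from bump functions
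with widely separated frequencies, as in H\"ormander's proof of
\cite[Thm.~8.1.4]{H}.

The paper is arranged as follows. Section~\ref{dual} contains the two
microlocal lemmas, the embedding and the computation of the dual.
Section~\ref{topol} compares the topologies of $\EL$, and section~\ref{nuc}
deals with nuclearity. Section~\ref{func} treats bounded sets and constructs
the counterexample.

\section{The space $\DG$ and its dual}\label{dual}

\subsection{Notation and known facts}\label{known}

Scalars are complex and pairings are bilinear. The spaces $\D'(\Omega)$ and
$\Sw'=\Sw'(\R^n)$ carry their strong topologies. As in~\cite{DB}, we put
$e_k(x)=e^{ik\cdot x}$ and $\hat f(k)=\mathcal Ff(k)=\int e_kf$. For
$u\in\D'(\Omega)$ and $\chi\in\D(\Omega)$ we then have
\begin{equation}\label{deriv}
\widehat{\chi u}(k)=\langle u,\chi e_k\rangle,\qquad
\partial^\gamma\widehat{\chi u}=\mathcal F\big((ix)^\gamma\chi u\big).
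\end{equation}
For a closed cone $V\subset\R^n$ and an integer $N\ge0$, let
\[
\|u\|_{N,V,\chi}=\sup_{k\in V}(1+|k|)^N|\widehat{\chi u}(k)|.
\]
Call $(\chi,V)$ \emph{admissible} if $(\supp\chi\times V)\cap\Gamma=\emptyset$.
The only result we quote about wavefront sets is the following form of their
definition \cite[Lemma~8.2.1]{H}:
\begin{equation}\label{wf}
\WF(u)\subset\Gamma\iff
\|u\|_{N,V,\chi}<\infty\ \text{ for all $N$ and all admissible $(\chi,V)$.}
\end{equation}
The space of such $u$ is $\DG$. Its \emph{H\"ormander topology} is given by the
seminorms in~\eqref{wf} and the seminorms $|\langle u,f\rangle|$ with
$f\in\D(\Omega)$. For the \emph{normal topology}, the latter are replaced by
$p_B(u)=\sup_{f\in B}|\langle u,f\rangle|$ with $B$ bounded in $\D(\Omega)$. We
use the normal topology unless we say otherwise. A space $E$ is a \emph{normal
space of distributions} if $\D(\Omega)\subset E\subset\D'(\Omega)$ continuously
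and $\D(\Omega)$ is dense in $E$.

Besides the Hahn--Banach and bipolar theorems, we use these textbook
facts~\cite{Jar,Tre}.
\begin{itemize}
\item[(F1)] The spaces $\D(\Omega)$, $\D'(\Omega)$, $\Sw$ and $\Sw'$ are
complete, nuclear, reflexive, separable and ultrabornological. The space $\Sw$
is dense in $\Sw'$.
\item[(F2)] Completeness passes to products and closed subspaces. Nuclearity
passes to products, subspaces and Hausdorff countable inductive limits. A
complete nuclear space is semi-Montel (its closed bounded sets are compact),
and hence semi-reflexive.
\item[(F3)] The dual of a product is the direct sum of the duals, and the dual
of a locally convex direct sum is the product of the duals. Direct sums and
Hausdorff quotients of ultrabornological spaces are ultrabornological, and
hence barrelled.
\item[(F4)] If $E$ is barrelled, pointwise bounded subsets of $E'$ are
equicontinuous. The topology of $E$ is therefore both the strong topology
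$\beta(E,E')$ and the Mackey topology. If $E$ is barrelled or bornological,
strongly bounded subsets of $E'$ are equicontinuous.
\end{itemize}

\subsection{Microlocal cutoffs}

A \emph{symbol} is a function $a\in C^\infty(\R^n)$ with $a(tk)=a(k)$ for
$t\ge1$ and $|k|\ge1$. Let $V_a$ be the closed cone generated by the support of
$a|_{S^{n-1}}$. All derivatives of $a$ are bounded, and $\supp a$ lies in the
union of $V_a$ and the closed unit ball. Fix a test function $h$ supported in
the unit ball and equal to $1$ near $0$. Each $b\in C^\infty(S^{n-1})$ gives a
symbol
\[
a_b(k)=(1-h(k))\,b(k/|k|),\qquad \supp a_b\subset V_{a_b}.
\]

A \emph{cutoff} is a pair $\alpha=(\chi,a)$, where $\chi\in\D(\Omega)$ and $a$
is a symbol. We attach to it a closed cone and two operators:
\[
[\alpha]=\supp\chi\times(V_a\setminus0),\qquad
A_\alpha u=a\,\widehat{\chi u},\qquad
A_\alpha^tg=\chi\,\widehat{ag}.
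\]
The map $A_\alpha:\D(\Omega)\to\Sw$ is continuous. Hence so is its transpose
$A^t_\alpha:\Sw'\to\D'(\Omega)$.

\begin{lem}\label{est}
Let $\alpha=(\chi,a)$ be a cutoff.
\begin{itemize}
\item[(i)] If $[\alpha]\cap\Gamma=\emptyset$, then $A_\alpha$ maps $\DG$
continuously into $\Sw$.
\item[(ii)] Let $\psi\in\D(\Omega)$ and let $W$ be a closed cone with
$(\supp\psi\times W)\cap[\alpha]'=\emptyset$. Then
$g\mapsto\|A^t_\alpha g\|_{N,W,\psi}$ is a continuous seminorm on $\Sw'$.
Consequently $A_\alpha^t$ maps $\Sw'$ continuously into $\D'_\Xi$ for each
closed cone $\Xi\supset[\alpha]'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Leibniz' rule and~\eqref{deriv}, it is enough to bound
$(1+|k|)^N|\widehat{x^\gamma\chi u}(k)|$ on $\supp a$. On $V_a$ it is at most
$\|u\|_{N,V_a,x^\gamma\chi}$. On the unit ball it is at most $2^Np_B(u)$, where
$B=\{x^\gamma\chi e_k:|k|\le1\}$.

(ii) We have $\|A^t_\alpha g\|_{N,W,\psi}=\sup_{q\in W}|\langle g,s_q\rangle|$,
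where
\[
s_q(k)=(1+|q|)^NA_\alpha(\psi e_q)(k)
=(1+|q|)^Na(k)\,\widehat{\chi\psi}(k+q).
\]
So we must show that $\{s_q:q\in W\}$ is bounded in $\Sw$. This is trivial if
$\chi\psi=0$. Otherwise the hypothesis gives $W\cap(-V_a)\subset\{0\}$, and
compactness of the unit sphere gives $|k|+|q|\le C|k+q|$ on $V_a\times W$. For
$|k|\le1$ we have $|k|+|q|\le2+|k+q|$. Thus
\[
1+|k|+|q|\le C'(1+|k+q|)\qquad(k\in\supp a,\ q\in W).
\]
The claim follows, because $\widehat{\chi\psi}\in\Sw$ and the derivatives of
$a$ are bounded.
\end{proof}

The second lemma writes a distribution, up to a test function, in terms of the
maps $A^t_\alpha$.

\begin{lem}\label{split}
Let $\Gamma_1,\Gamma_2$ be closed cones with $\Gamma_1\cap\Gamma_2'=\emptyset$,
and let $K\subset\Omega$ be compact. There are finitely many cutoffs
$\alpha_j=(\chi_j,a_j)$, with $[\alpha_j]\cap\Gamma_1=\emptyset$ and
$\supp a_j\subset V_{a_j}$, such that $\varphi=\sum_j\chi_j^2$ equals $1$ near
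$K$ and
\begin{equation}\label{spliteq}
\varphi v=Rv+\sum_jA^t_{\alpha_j}S_jv\qquad(v\in\D'_{\Gamma_2}).
\end{equation}
Here $S_jv(k)=(2\pi)^{-n}\widehat{\chi_jv}(-k)$, and the linear maps
$S_j:\D'_{\Gamma_2}\to\Sw'$ and $R:\D'_{\Gamma_2}\to\D(\Omega)$ are continuous.
\end{lem}

\begin{proof}
Over a point $x\in K$, the unit vectors of $\Gamma_1$ and of $\Gamma_2'$ form
two disjoint compact sets. Choose $b\in C^\infty(S^{n-1})$ equal to $0$ near
the first and to $1$ near the second. Put $a=a_b$ and $c(k)=1-a(-k)$. Since the
cones are closed and the sphere is compact, $x$ has a neighbourhood $U$ with
\[
(U\times V_a)\cap\Gamma_1=\emptyset,\qquad(U\times V_c)\cap\Gamma_2=\emptyset.
\]
Cover $K$ by finitely many such $U_j$, with symbols $a_j$ and $c_j$. Choose real
$\theta_j\in\D(U_j)$ with $\Theta=\sum_j\theta_j^2>0$ on $K$, and
$\theta\in\D(\{\Theta>0\})$ equal to $1$ near $K$. Set
$\chi_j=\theta\,\theta_j\Theta^{-1/2}$, so that $\varphi=\theta^2$.

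Each $S_j$ is continuous from $\D'(\Omega)$ to $\Sw'$, and Fourier inversion
reads $\chi_jv=\mathcal F(S_jv)$. Hence~\eqref{spliteq} holds with
\[
Rv=\sum_j\chi_j\,\mathcal F\big((1-a_j)S_jv\big).
\]
Now $(1-a_j(k))S_jv(k)=(2\pi)^{-n}(A_{(\chi_j,c_j)}v)(-k)$. By
lemma~\ref{est}(i), this is an element of $\Sw$ depending continuously on
$v\in\D'_{\Gamma_2}$. So $R$ is continuous with values in $\D(\Omega)$.
\end{proof}

\subsection{Completeness and normality}

Let $I$ be the set of all cutoffs with $[\alpha]\cap\Gamma=\emptyset$, or
equivalently $[\alpha]'\subset\Lambda$. Define
\[
P=\D'(\Omega)\times\Sw^I,\qquad
J:\DG\to P,\quad Ju=\big(u,(A_\alpha u)_{\alpha\in I}\big).
\]

\begin{prop}\label{embed}
The map $J$ is a topological isomorphism onto a closed subspace of $P$. Hence
$\DG$ is complete, nuclear, semi-Montel and semi-reflexive.
\end{prop}

\begin{proof}
The map $J$ is injective, and continuous by lemma~\ref{est}(i). Let $(\chi,V)$
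be admissible. The unit vectors of $\Gamma$ over $\supp\chi$ form a compact
subset of $S^{n-1}$ disjoint from $V$. Choose $b$ equal to $0$ near this set and
to $1$ on $V\cap S^{n-1}$. Then $\alpha=(\chi,h+a_b)$ lies in $I$ and its symbol
equals $1$ on $V$. So, for every $u\in\D'(\Omega)$,
\[
\|u\|_{N,V,\chi}\le\sup_k\,(1+|k|)^N|A_\alpha u(k)|.
\]
This shows that $J^{-1}$ is continuous on $J(\DG)$. With~\eqref{wf} it also
shows that $u\in\DG$ as soon as $A_\alpha u\in\Sw$ for all $\alpha\in I$. Thus
$J(\DG)$ is the set of $(u,(s_\alpha))\in P$ such that
\[
s_\alpha(k)=a(k)\langle u,\chi e_k\rangle
\qquad\text{for all }\alpha=(\chi,a)\in I,\ k\in\R^n.
\]
These conditions are closed. The last assertion follows from (F1) and (F2).
\end{proof}

\begin{prop}\label{normal}
The space $\DG$ is normal.
\end{prop}

\begin{proof}
The inclusion $\DG\subset\D'(\Omega)$ is continuous by definition. So is
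$\D(\Omega)\subset\DG$, because each component of $J$ is continuous on
$\D(\Omega)$.

To prove density, fix $u\in\DG$ and a seminorm
$p=p_B+\sum_{r}\|\cdot\|_{N_r,W_r,\psi_r}$, with finitely many admissible pairs
$(\psi_r,W_r)$. Let $K$ be a compact set supporting the $\psi_r$ and all
elements of $B$. The closed cone
$\Xi=\bigcup_r\supp\psi_r\times(W_r\setminus0)$ misses $\Gamma$, so
lemma~\ref{split} applies with $\Gamma_1=\Xi'$ and $\Gamma_2=\Gamma$. Since
$[\alpha_j]'\cap\Xi=\emptyset$, lemma~\ref{est}(ii) shows that
$p\circ A^t_{\alpha_j}$ is a continuous seminorm on $\Sw'$.

For any $s_j\in\Sw$, the function $f=Ru+\sum_jA^t_{\alpha_j}s_j$ lies in
$\D(\Omega)$. As $p(u-\varphi u)=0$, eq.~\eqref{spliteq} gives
\[
p(u-f)\le\sum_jp\big(A^t_{\alpha_j}(S_ju-s_j)\big).
\]
This can be made arbitrarily small, because $\Sw$ is dense in $\Sw'$.
\end{proof}

\subsection{The pairing}

By proposition~\ref{normal}, a continuous linear form on $\DG$ is determined by
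its restriction $v$ to $\D(\Omega)$, which is a distribution. We identify the
form with $v$ and write $\langle u,v\rangle$ for its value at $u$. By (F1) and
(F3), the dual of $P$ is
\[
G=\D(\Omega)\oplus\bigoplus_{\alpha\in I}\Sw'.
\]
We give $G$ the locally convex direct sum topology, so that $G'=P$. Define the
continuous map
\[
T:G\to\D'(\Omega),\qquad T\big(f,(g_\alpha)\big)=f+\sum_\alpha A^t_\alpha g_\alpha.
\]

\begin{prop}\label{dualprop}
For the normal and the H\"ormander topologies, the dual of $\DG$ is $T(G)=\EL$.
Moreover
\begin{equation}\label{transp}
\langle u,Ty\rangle=\langle Ju,y\rangle\qquad(u\in\DG,\ y\in G).
\end{equation}
\end{prop}

\begin{proof}
By proposition~\ref{embed} and the Hahn--Banach theorem, the continuous linear
forms on $\DG$ are the maps $u\mapsto\langle Ju,y\rangle$ with $y\in G$. The
restriction of such a map to $\D(\Omega)$ is $Ty$. So the dual is $T(G)$
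and~\eqref{transp} holds.

Lemma~\ref{est}(ii) gives $T(G)\subset\EL$. Conversely, for $v\in\EL$, apply
lemma~\ref{split} with $\Gamma_1=\Gamma$, $\Gamma_2=\WF(v)$ and $K=\supp v$.
Then $v=\varphi v\in T(G)$, and~\eqref{transp} becomes
\begin{equation}\label{pair}
\langle u,v\rangle=\langle u,Rv\rangle
+\sum_j\int a_j(k)\,\widehat{\chi_ju}(k)\,S_jv(k)\,dk.
\end{equation}
The function $S_jv$ has polynomial growth and $\supp a_j\subset V_{a_j}$. Hence
the $j$th integral is bounded by $C\|u\|_{N,V_{a_j},\chi_j}$ for some $C$ and
$N$ independent of $u$. So $v$ is also continuous for the coarser H\"ormander
topology.
\end{proof}

Substituting the definition of $R$ in~\eqref{pair} gives
\[
\langle u,v\rangle=(2\pi)^{-n}\sum_j\int\widehat{\chi_ju}(k)\,
\widehat{\chi_jv}(-k)\,dk,
\]
which is the pairing of~\cite[\S2.2]{DB}.

\section{Topologies on the dual}\label{topol}

Choose increasing compact sets $L_\ell\subset\Omega$ and increasing closed cones
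$\Lambda_\ell\subset\Lambda$ such that each compact subset of $\Omega$ lies in
some $L_\ell$ and each compact subset of $\Lambda$ lies in some $\Lambda_\ell$.
Give
\[
E_\ell=\{v\in\D'_{\Lambda_\ell}:\supp v\subset L_\ell\}
\]
the topology induced by $\D'_{\Lambda_\ell}$. Then $\EL=\bigcup_\ell E_\ell$,
and the \emph{inductive topology} is that of the locally convex inductive limit
of the $E_\ell$. The \emph{Arens topology} is that of uniform convergence on the
absolutely convex compact subsets of $\DG$. We compare both with the
\emph{quotient topology} of $\EL=G/\ker T$.

\begin{prop}\label{quot}
The quotient, strong, Mackey, Arens and inductive topologies of $\EL$ coincide.
They make $\EL$ a barrelled and ultrabornological normal space of distributions
with dual $\DG$.
\end{prop}

\begin{proof}
By~\eqref{transp}, $\ker T$ is the annihilator $J(\DG)^\perp$, which is closed
in $G$. The quotient is therefore ultrabornological and barrelled, by (F1) and
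(F3). Its dual is
\[
(\ker T)^\perp=J(\DG)^{\perp\perp}=J(\DG),
\]
because $J(\DG)$ is closed in $P$. By (F4), the quotient topology equals the
strong topology $\beta(\EL,\DG)$ and the Mackey topology. Since $\DG$ is
semi-Montel, the strong and Arens topologies are equal.

The map $T$ is continuous from $G$ to the inductive limit. Indeed, the
inclusions $\D(L_\ell)\subset E_\ell$ are continuous by
proposition~\ref{normal}, and each $A^t_\alpha$ with $\alpha\in I$ maps $\Sw'$
continuously into some $E_\ell$ by lemma~\ref{est}(ii). Conversely, apply
lemma~\ref{split} with $\Gamma_1=\Gamma$, $\Gamma_2=\Lambda_\ell$ and
$K=L_\ell$. The maps $R$ and $S_j$ combine into a continuous linear map
\begin{equation}\label{lift}
\sigma_\ell:E_\ell\to G\qquad\text{with}\qquad T\sigma_\ell v=v.
\end{equation}
So each $E_\ell$ maps continuously into the quotient. The quotient and
inductive topologies are therefore equal.

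Finally, the inclusions $\D(\Omega)\subset G/\ker T\subset\D'(\Omega)$ are
continuous. An element of the dual $\DG$ that vanishes on $\D(\Omega)$ is zero,
so $\D(\Omega)$ is dense.
\end{proof}

\section{Nuclear properties}\label{nuc}

Proposition~\ref{embed} settled the normal topology of $\DG$. Two cases remain.

\begin{prop}\label{nucprop}
The space $\EL$ is nuclear, and so is $\DG$ with the H\"ormander topology.
\end{prop}

\begin{proof}
Each $E_\ell$ is a subspace of the nuclear space $\D'_{\Lambda_\ell}$. So $\EL$
is nuclear by proposition~\ref{quot} and (F2).

For the second assertion we use cones $W=L([0,\infty)^n)$ with
$L\in GL_n(\R)$, in place of the parallelepipeds of~\cite[\S4]{DB}. Let $\Sw(W)$
be the space of functions $s$, smooth up to the boundary of $W$, for which all
seminorms $\sup_W(1+|k|)^N|\partial^\gamma s(k)|$ are finite. By the chain rule
and Taylor's formula, the substitution $k_r=t_r/(1-t_r)$ identifies
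$\Sw([0,\infty)^n)$ with the subspace of the nuclear space $C^\infty([0,1]^n)$
formed by the functions that are flat on the faces $t_r=1$. Hence $\Sw(W)$ is
nuclear.

If $(\chi,W)$ is admissible, then $u\mapsto\widehat{\chi u}|_W\in\Sw(W)$ is
continuous for the H\"ormander topology, by~\eqref{deriv}. If $(\chi,V)$ is any
admissible pair, compactness of $V\cap S^{n-1}$ shows that finitely many such
$W$ cover $V\setminus0$. These maps and the forms $u\mapsto\langle u,f\rangle$
therefore define the H\"ormander topology. It is nuclear by (F2).
\end{proof}

We did not need $I$ to be countable, but this can be arranged afterwards. Let
$I_0$ be the countable set of cutoffs used by the maps~\eqref{lift}. For
$\alpha\in I$ and $\ell$ large, eq.~\eqref{transp} gives
$\langle g,A_\alpha u\rangle=\langle Ju,\sigma_\ell A^t_\alpha g\rangle$. Taking
the supremum over $g$ in a bounded subset of $\Sw'$, we bound each seminorm of
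$A_\alpha u$ by some $p_B(u)$ and finitely many seminorms of the $A_\beta u$
with $\beta\in I_0$. So $\DG$ embeds in $\D'(\Omega)\times\Sw^{I_0}$, and the
image is closed because it is complete. This recovers the countable embedding
behind the (PLS) property noted in~\cite[\S4]{DB}.

\section{Further functional properties}\label{func}

\subsection{Bounded sets and convergence}

\begin{proof}[Proof of theorem~\ref{main}(a)--(d)]
Let $B\subset\DG$ be bounded for the weak topology $\sigma(\DG,\EL)$. Since
$\DG$ is the dual of the barrelled space $\EL$, the set $B$ is equicontinuous
and thus strongly bounded. It is then bounded for every topology compatible
with the duality, which includes the normal and H\"ormander topologies. The
converse implications are trivial.

The closure of $B$ in the normal topology is compact by
proposition~\ref{embed}. Every coarser Hausdorff topology agrees with the normal
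one on this compact set and makes it closed. This applies to the weak and
H\"ormander topologies, which are therefore quasi-complete. It also applies to
the metrizable topology of pointwise convergence on a countable dense subset of
$\D(\Omega)$. This proves~(c). Together with
propositions~\ref{embed}--\ref{nucprop}, it completes the proof of (a) and~(b).

A sequence as in~(d) is weakly bounded, so it lies in a compact set. Each
cluster point $u$ satisfies $\langle u,v\rangle=\lambda_v$ for all $v$. There is
thus exactly one cluster point, and the sequence converges to it. For a family
$u_\epsilon$, apply this to every sequence $\epsilon_j\to0^+$.
\end{proof}

\subsection{Incompleteness of $\EL$}

Part~(e) will follow from one construction.

\begin{prop}\label{counter}
Suppose that $\Lambda$ is not closed. There are $v_m\in\EL$ such that
$\{2^mv_m:m\ge1\}$ is strongly bounded, while $\sum_mv_m$ converges in
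$\D'(\Omega)$ to a distribution $v\notin\EL$.
\end{prop}

\begin{proof}
We write down a lacunary series and group its terms according to their
regularity.

\step{1}{The series}
Choose $(x_m;\eta_m)\in\Lambda$, with $|\eta_m|=1$, converging to a point
$(x_0;\eta_0)\in\TO\setminus\Lambda$. We may assume that all $x_m$ are interior
to one compact ball $K\subset\Omega$. Since $\Lambda$ is open, there are real
nonzero $\chi_m\in\D(K)$ with
\[
\supp\chi_m\subset B(x_m,1/m),\qquad
\supp\chi_m\times\{\eta_m\}\subset\Lambda,\qquad
\|\chi_m\|_{C^m}\le1.
\]
The last condition, obtained by multiplying $\chi_m$ by a constant, makes
$\{\chi_m\}$ bounded in $\D(K)$. Let $j\mapsto m(j)$ be a map of the positive
integers to themselves that takes each value infinitely often. Put
$V_m=[0,\infty)\eta_m$ and
\[
k_j=2^j\eta_{m(j)},\qquad w_j=2^{-jm(j)}\chi_{m(j)}e_{-k_j},\qquad
v_m=\sum_{m(j)=m}w_j,\qquad v=\sum_jw_j.
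\]
As $|w_j|\le2^{-j}$, these series converge uniformly, and so does $v=\sum_mv_m$.

\step{2}{The bound on $v_m$}
The pair $(\chi_m,-V_m)$ is admissible, and for $u\in\DG$,
\[
\sum_{m(j)=m}|\langle u,w_j\rangle|
=\sum_{m(j)=m}2^{-jm}|\widehat{\chi_mu}(-k_j)|\le\|u\|_{0,-V_m,\chi_m}.
\]
So $u\mapsto\sum_{m(j)=m}\langle u,w_j\rangle$ is a continuous linear form on
$\DG$ whose restriction to $\D(\Omega)$ is $v_m$. By
proposition~\ref{dualprop}, $v_m\in\EL$ and this form is
$\langle\cdot,v_m\rangle$.

Let $B\subset\DG$ be bounded. The Banach--Steinhaus theorem in $\D(K)$ gives $C$
and $s$ such that $|\langle u,f\rangle|\le C\|f\|_{C^s}$ for all $u\in B$ and
$f\in\D(K)$. For $m>s$ we have $\|\chi_me_{-k_j}\|_{C^s}\le C_s2^{js}$, and
hence
\[
\sup_{u\in B}|\langle u,v_m\rangle|\le CC_s\sum_{j\ge1}2^{j(s-m)}
\le CC_s\,2^{s+1-m}.
\]
Thus $\{2^mv_m\}$ is strongly bounded.

\step{3}{The wavefront set of $v$}
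Fix $m$ and let $r\to\infty$ through the integers with $m(r)=m$. For $j\ne r$ we
have $|k_r-k_j|\ge2^{r-1}$. The functions $\chi_m\chi_{m(j)}$ are bounded in
$\D(K)$, so their Fourier transforms decrease rapidly, uniformly in $j$. Hence,
for every $N$,
\[
\widehat{\chi_mv}(k_r)
=\sum_j2^{-jm(j)}\,\mathcal F(\chi_m\chi_{m(j)})(k_r-k_j)
=2^{-rm}\int\chi_m^2+O(2^{-rN}).
\]
It follows that $\|v\|_{m+1,V_m,\chi_m}=\infty$. By~\eqref{wf}, applied to the
closed cone $\WF(v)$, this cone meets $\supp\chi_m\times\{\eta_m\}$. Letting
$m\to\infty$ gives $(x_0;\eta_0)\in\WF(v)$. So $v\notin\EL$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(e)]
The partial sums of $\sum_mv_m$ form a Cauchy sequence for the strong topology,
and hence for the weak one. A limit in $\EL$ would also be a limit in the sense
of distributions. It would thus equal $v$, which is impossible.

Suppose that $\DG$ were barrelled or bornological, for the normal or the
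H\"ormander topology. By (F4), the strongly bounded set of partial sums would be
equicontinuous. Its pointwise limit would be a continuous linear form on $\DG$
extending $v$. This would give $v\in\EL$, a contradiction.

If $\Omega$ is connected and $n>1$, then $\TO$ is connected. In that case
$\Lambda$ is closed only when it is $\emptyset$ or $\TO$.
\end{proof}

The same partial sums give the refinements of~(e) recorded
in~\cite[\S6.4]{DB}. They are Mackey--Cauchy, since $\{2^mv_m\}$ is bounded.
They are Cauchy without a limit for every locally convex topology between
$\sigma(\EL,\D(\Omega))$ and the strong one. In particular $\EL$ is not weakly
quasi-complete, and so it is not semi-reflexive. Finally, they do not form a
bounded subset of any $E_\ell$, because the bounds on the seminorms
$\|\cdot\|_{N,V,\chi}$ would pass to $v$ and force $\WF(v)\subset\Lambda_\ell$.
So the inductive limit is not regular.

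\section{Conclusion}

The microlocal content of theorem~\ref{main}(a)--(d) lies in lemmas~\ref{est}
and~\ref{split}. They produce a closed embedding and its transposed quotient
map,
\[
\DG\hookrightarrow\D'(\Omega)\times\Sw^I,\qquad
\D(\Omega)\oplus\bigoplus_I\Sw'\twoheadrightarrow\EL.
\]
This presentation also explains why the two spaces behave differently.
Completeness is inherited by closed subspaces, whereas barrelledness and the
bornological property are inherited by quotients. Proposition~\ref{counter}
shows that, when $\Lambda$ is not closed, neither space has these properties of
the other.

\begin{thebibliography}{99}

\bibitem{BDH} C.~Brouder, N.~V.~Dang, F.~H\'elein, Continuity of the fundamental
operations on distributions having a specified wave front set (with a
counterexample by Semyon Alesker), \emph{Studia Math.} \textbf{232} (2016),
201--226.

\bibitem{BF} R.~Brunetti, K.~Fredenhagen, Microlocal analysis and interacting
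quantum field theories: renormalization on physical backgrounds,
\emph{Commun. Math. Phys.} \textbf{208} (2000), 623--661.

\bibitem{Dab} Y.~Dabrowski, Functional properties of generalized H\"ormander
spaces of distributions I: duality theory, completions and bornologifications,
arXiv:1411.3012.

\bibitem{DB} Y.~Dabrowski, C.~Brouder, Functional properties of H\"ormander's
space of distributions having a specified wavefront set,
\emph{Commun. Math. Phys.} \textbf{332} (2014), 1345--1380; arXiv:1308.1061.

\bibitem{Esk} G.~Eskin, \emph{Lectures on Linear Partial Differential
Equations}, Amer. Math. Soc., 2011.

\bibitem{GS} A.~Grigis, J.~Sj\"ostrand, \emph{Microlocal Analysis for
Differential Operators}, Cambridge Univ. Press, 1994.

\bibitem{H71} L.~H\"ormander, Fourier integral operators I, \emph{Acta Math.}
\textbf{127} (1971), 79--183.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
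Operators I}, 2nd ed., Springer, 1990.

\bibitem{Jar} H.~Jarchow, \emph{Locally Convex Spaces}, Teubner, 1981.

\bibitem{PP} S.~Pilipovi\'c, B.~Prangoski, Spaces of distributions with Sobolev
wave front in a fixed conic set: compactness, pullback by smooth maps and the
compensated compactness theorem, arXiv:2408.10741.

\bibitem{PPT} S.~Pilipovi\'c, B.~Prangoski, S.~Tuti\'c, On the pullback on
spaces of distributions with prescribed microregularity with respect to a
general Banach space, arXiv:2609.08741.

\bibitem{Rad} M.~J.~Radzikowski, Micro-local approach to the Hadamard condition
in quantum field theory on curved space-time, \emph{Commun. Math. Phys.}
\textbf{179} (1996), 529--553.

\bibitem{Tre} F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and
Kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
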